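# Global well-posedness, sharp decay and absence of shocks for fractionally damped nonlinear ultrasound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global well-posedness of the Westervelt–Pennes–concentration system with Caputo damping of any order $\alpha\in(0,1)$ and determine its long-time behaviour. The medium may be discontinuous, the domain Lipschitz, the boundary conditions mixed and absorbing, and the initial temperature large. For the isothermal equation we show that no shock forms below an explicit amplitude, and that data of small amplitude give global solutions whatever their frequency. With purely Neumann–absorbing conditions we find an obstruction that makes arbitrarily small solutions break down.

## 1. Introduction

High-intensity ultrasound in soft tissue is modelled by Westervelt's equation with Caputo damping,
$$p_{tt}-q\Delta p-bD^\alpha\Delta p=k(p^2)_{tt},\qquad 0<\alpha<1 .$$
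Careaga, Nikolić and Said-Houari [1] coupled it to the Pennes bioheat equation and to an equation for drug transport. They proved well-posedness on a given interval $[0,T]$ for a class of memory kernels. Their result needs a homogeneous medium, Dirichlet conditions, and data small in $H^3\times H^2\times H^3$, depending on $T$.

They list three open theoretical problems: global existence and asymptotics, heterogeneous media, and Neumann or Neumann–absorbing boundary conditions. They note that the damping could be too weak for the first.

**Previous results.** To my knowledge, all well-posedness results for the Caputo-damped Westervelt equation concern finite time intervals, even without temperature coupling. See [2–4] for Dirichlet conditions, [5] for Neumann conditions and [6] for a first-order formulation. Global results with fractional damping exist for other equations, such as the third-order Jordan–Moore–Gibson–Thompson equation [7] and a one-dimensional viscoelastic model [8].

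For local damping ($\alpha=1$), small-data global existence is known [9, 10]. It is also known with absorbing conditions [11], on rough domains [12], and with temperature coupling [13, 14]. The lowest-order smallness condition I know for $\alpha=1$ is due to Boudjeriou and Winkler [15]. It requires the gradients of $p(0)$ and $p_t(0)$ to be small in suitable Lebesgue spaces.

**New results.**

- Theorem 1 gives local well-posedness for large data and excludes shocks below an explicit amplitude.
- Theorem 2 solves the three problems of [1] simultaneously for Caputo damping, with the exact decay rate and asymptotic profile.
- Theorem 3 gives global existence for the isothermal equation with no smallness of any derivative of the data.
- Theorem 4 shows that restrictions of the kind imposed in Theorem 2 are necessary.

**Method.** We treat the damping as the principal part. The equation is then a parabolic Volterra equation of time order $2-\alpha$, in the sense of Prüss [16] and Zacher [17]. We estimate it in norms that never differentiate the coefficients. We also use Stampacchia's truncation [18], Davies' exponential weights [19], Littlewood–Paley multiplier estimates as in Amann [20], and Kaplan's eigenfunction method [21].

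We do not treat the other kernels allowed in [1], or nonlinear absorbing conditions.

## 2. Setting and results

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded connected Lipschitz domain, and let $\Sigma\subset\partial\Omega$ be measurable. Put $H=L^2(\Omega)$ and $V=\{u\in H^1(\Omega):u|_\Sigma=0\}$. Write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm. Let $Lu=\operatorname{div}(a\nabla u)$, where $a(x)$ is measurable, symmetric, bounded and uniformly elliptic. The system is
$$p_{tt}-qLp-bD^\alpha Lp=k\,(p^2)_{tt}+bf,\tag{2.1}$$
$$\theta_t+P\theta+\omega\theta=\eta\,p_t^2+f_\theta,\tag{2.2}$$
$$c_t+\operatorname{div}\big(v(p,\nabla p)c\big)-\operatorname{div}\big(\mathsf D(x,p,\theta)\nabla c\big)=f_c,\qquad c|_{\partial\Omega}=0.\tag{2.3}$$

**Coefficients.** The functions $q,b,k,\omega,\eta$ depend on $(x,\theta)$ and are only measurable in $x$. On each set $\Omega\times[-M,M]$ they are bounded and uniformly Lipschitz in $\theta$, and $q,b$ have positive lower bounds. The problem is *isothermal* if $q,b,k$ do not depend on $\theta$. In that case we discard (2.2).

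The Pennes operator is $P=\varrho^{-1}(-\operatorname{div}\kappa\nabla+\omega_0)$, with Dirichlet conditions on part of $\partial\Omega$ and Neumann conditions on the rest. Here $\varrho,\kappa,\omega_0\in L^\infty(\Omega)$, with $\varrho,\kappa$ uniformly positive and $\omega_0\ge0$.

The Carathéodory matrix $\mathsf D$ is bounded and uniformly elliptic for $(p,\theta)$ in bounded sets. The function $v$ is continuous with at most linear growth.

**Boundary conditions.** Given $0\le\beta,\gamma\in L^\infty(\partial\Omega)$, we impose $p=0$ on $\Sigma$ and $a\nabla p\cdot\mathbf n+\beta p_t+\gamma p=g$ elsewhere. Define
$$\langle Au,\varphi\rangle=\int_\Omega a\nabla u\cdot\nabla\bar\varphi+\int_{\partial\Omega}\gamma u\bar\varphi,\qquad\langle Bu,\varphi\rangle=\int_{\partial\Omega}\beta u\bar\varphi .$$
For $Lp\in H$, the boundary condition means
$$Ap+Bp_t+Lp=g\quad\text{in }V'.\tag{2.4}$$
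We single out two cases.

- **(C)** $A$ is coercive on $V$. That is, $\Sigma$ has positive measure or $\gamma\not\equiv0$.
- **(N)** $\Sigma=\emptyset$, $\gamma=0$ and $\beta\not\equiv0$. This is the Neumann–absorbing case.

**Data and solutions.** Data are *admissible* if
$$p_0,p_1\in V,\quad Lp_0\in H,\quad\theta_0\in\operatorname{dom}P,\quad Ap_0+Bp_1+Lp_0=g(0),\quad\operatorname{ess\,inf}\big(1-2k(\cdot,\theta_0)p_0\big)>0,$$
and, on $[0,\infty)$, $f\in L^2_{\rm loc}(H)$, $f_\theta\in L^\infty_{\rm loc}(H)$ and $g\in H^2_{\rm loc}(L^4(\partial\Omega))$.

Let $I^\alpha$ be the Riemann–Liouville integral. As usual, $D^\alpha Lp$ is defined by $Lp=Lp_0+I^\alpha D^\alpha Lp$. Set $\rho=2/(1-\alpha)$, $J_t=(t-1,t)$, and
$$|u|_J=\|u_{tt}\|_{L^2(J;H)}+\|u_t\|_{L^\rho(J;V)}+\|Lu\|_{L^2(J;H)},\qquad\|u\|_Z=\|u\|_\infty+\sup_{\|\varphi\|_{H^1}\le1}\|\varphi\nabla u\|_2 .$$
The $Z$ norm dominates the $H^1\cap L^\infty$ norm.

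A *solution on $[0,T]$* is a pair $(p,\theta)$ with the given initial values such that:

- $|p|_{(0,T)}<\infty$, $D^\alpha Lp\in L^2(0,T;H)$ and $\operatorname{ess\,inf}(1-2kp)>0$;
- (2.1) and (2.4) hold for a.e. $t$;
- $\theta\in C([0,T];L^\infty)$ is a mild solution of (2.2).

**Theorem 1 (large data; absence of shocks).** Admissible data have a unique solution on a maximal interval $[0,T_*)$, with $T_*>0$.

Suppose that $T_*<\infty$ and that $p,\theta$ are bounded. Then for every $T_1<T_*$ and every uniformly positive $b_*\in L^\infty(\Omega)$,
$$\|1-b_*/b\|+6\,\|kb_*/b\|\,\|p\|\ \ge\ \sin(\pi\alpha/2),\tag{2.5}$$
with norms in $L^\infty(\Omega\times(T_1,T_*))$. In particular, an isothermal solution is global if
$$6\|k\|_\infty\sup_{t<T_*}\|p(t)\|_\infty<\sin(\pi\alpha/2).$$

This last threshold does not depend on the damping strength, the domain, or the frequency content of the data. For the liver parameters and the value $\alpha=0.8$ used in [1], it is about 70 MPa.

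For the next theorem put $\tau=b(\cdot,0)/q(\cdot,0)$, $\mathfrak K(t)=t^{-\alpha}/\Gamma(1-\alpha)$, and
$$\varepsilon=\|p_0\|_V+\|Lp_0\|_2+\|p_1\|_V+\sup_{t\ge1}t^\sigma\Big(\|f\|_{L^2(J_t;H)}+\|g\|_{H^2(J_t;L^4(\partial\Omega))}+\|f_\theta\|_{L^\infty(J_t;H)}\Big).$$

**Theorem 2 (global existence and asymptotics).** Let $\omega\ge0$ and let $P$ be positive definite. Assume either (C) and $0\le\sigma\le1+\alpha$, or (N), $1<\sigma\le1+\alpha$ and
$$Lp_0=0,\qquad\text{or}\qquad\tau\text{ is constant and }\textstyle\int_\Omega Lp_0=0.\tag{2.6}$$
For every $M$ there are $\delta,C,\mu>0$ such that admissible data with $\|\theta_0\|_{\operatorname{dom}P}\le M$ and $\varepsilon\le\delta$ have the following properties.

**(a)** $T_*=\infty$, and
$$\|p(t)\|_Z\le C\varepsilon,\qquad\|p_t(t)\|_3\le\frac{C\varepsilon}{(1+t)^{\sigma}},\qquad\|\theta(t)\|_\infty\le Ce^{-\mu t}\|\theta_0\|_\infty+\frac{C\varepsilon}{(1+t)^{\sigma}}.$$

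**(b)** In case (C), let $\psi=-A^{-1}(\tau Lp_0)$. Then
$$\|p(t)-\mathfrak K(t)\psi\|_Z\le C\varepsilon\,t^{-\min(\sigma,2\alpha)}\qquad(t\ge2).$$
Thus the decay rate is exactly $t^{-\alpha}$ if $\sigma>\alpha$ and $Lp_0\ne0$. In case (N), there is a constant $p_\infty$ with $\|p(t)-p_\infty\|_Z\le C\varepsilon t^{1-\sigma}$ for $t\ge2$.

**(c)** In case (C) with $\sigma=0$, suppose $f,g,f_\theta$ are $\varpi$-periodic. Then $(p,\theta)$ converges in $Z\times L^\infty$ to a $\varpi$-periodic pair at rate $O(t^{-\alpha})$.

**(d)** For $c_0\in H$ and $f_c\in L^1_{\rm loc}(H)$, equation (2.3) has a unique weak solution $c\in C([0,\infty);H)\cap L^2_{\rm loc}(H^1_0)$. If $v$ is Lipschitz, then
$$\|c(t)\|_2\le e^{-\mu t}\|c_0\|_2+\int_0^te^{-\mu(t-t')}\|f_c(t')\|_2\,dt'.$$

By (a), coefficients that satisfy our hypotheses only near $\theta=0$ are covered when $\theta_0$ is small: modify them outside that range.

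Define $\|h\|_{-1,\infty}=\sup\{|\int_\Omega h\varphi|:\varphi\in V,\ \|\varphi\|_{W^{1,1}}\le1\}$.

**Theorem 3 (small amplitude suffices).** Consider the isothermal problem in case (C), with $\tau$ constant and $\beta=f=g=0$. There are $\delta,C>0$ such that all admissible data with
$$\varepsilon_\infty:=\|p_0\|_\infty+\|b^{-1}(1-2kp_0)p_1\|_{-1,\infty}\le\delta$$
satisfy $T_*=\infty$ and $\|p(t)\|_\infty\le C\varepsilon_\infty(1+t)^{-\alpha}$.

For example, take constant coefficients, $\varphi\in C_c^\infty(\Omega)$, $p_0=\epsilon\varphi\sin(Nx_1)$ and $p_1=\sqrt q\,\partial_1p_0$. Then $\varepsilon_\infty\le C\epsilon$ uniformly in the frequency $N$.

**Theorem 4 (breakdown).** Let $q,b,k$ be positive constants and let $f=g=0$.

1. In case (N), $\int_\Omega Lp_0<0$ implies $T_*<\infty$, however small the data. If $\int_\Omega Lp_0>0$, there is no bounded global solution.
2. Let $\beta=0$ and $p_0=0$, and let $\varphi_1\ge0$ be a first eigenfunction of $A$. If $\int p_1\varphi_1$ is large enough, then $T_*\le1$. For pure Neumann conditions, $\int p_1>0$ already implies $T_*<\infty$.

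Since $\int_\Omega Lp_0=-\int_{\partial\Omega}\beta p_1$, part 1 applies whenever $p_1$ is a positive constant.

Throughout the proofs we write (2.1) as
$$mp_{tt}-nLp-D^\alpha Lp=\ell p_t^2+f,\qquad m=\frac{1-2kp}b,\quad n=\frac qb,\quad\ell=\frac{2k}b.\tag{2.7}$$

## 3. Embeddings for rough coefficients

**Lemma 3.1.** Let $u\in V$ be real and satisfy
$$\langle Au,\varphi\rangle=\int_\Omega(f\varphi+\mathbf h\cdot\nabla\varphi)+\int_{\partial\Omega}g\varphi\qquad\text{for all real }\varphi\in V.$$
Put $N=\|u\|_2+\|f\|_2+\|\mathbf h\|_6+\|g\|_{L^4(\partial\Omega)}$. Then $\|u\|_\infty^2\lesssim N\|u\|_V$.

If $g=0$, the constant depends only on the ellipticity and on the norm of $H^1\subset L^6$. If $\mathbf h=0$, then also $\|u\|_Z^2\lesssim N\|u\|_V$.

*Proof.* Test with $\varphi=\operatorname{sgn}(u)(|u|-l)_+$, and put $y(l)=|\{|u|>l\}|^{1/6}$. Hölder's inequality and the trace embedding $W^{1,6/5}(\Omega)\to L^{4/3}(\partial\Omega)$ give
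$$\|\varphi\|_{H^1}^2\lesssim N\big(\|\varphi\|_2+\|\nabla\varphi\|_{6/5}+\|\varphi\|_{L^{4/3}(\partial\Omega)}\big)\lesssim Ny(l)^2\|\varphi\|_{H^1}.$$
The boundary term is absent if $g=0$. Hence $(l'-l)y(l')\le CNy(l)^2$ for $l'>l$.

Choose $l$ with $l^2=4CN\|u\|_6$. Then $y(l)\le\|u\|_6/l=l/(4CN)$. Induction gives $y\big((2-2^{-j})l\big)\le2^{-j}y(l)$, so $|u|\le2l$.

If $\mathbf h=0$, test with $u\varphi^2$, where $\varphi\in C^\infty(\bar\Omega)$. This gives
$$\|\varphi\nabla u\|_2^2\lesssim\|u\|_\infty^2\|\nabla\varphi\|_2^2+N\|u\|_6\|\varphi\|_6^2+N\|u\|_{L^4(\partial\Omega)}\|\varphi\|^2_{L^4(\partial\Omega)}\lesssim N\|u\|_V\|\varphi\|_{H^1}^2.\qquad\square$$

Since $\rho>2$, we can fix $r\in(3,4)$ such that $\vartheta:=(r-2)/(6-r)$ satisfies $6\vartheta\le\rho$. Put $\nu=1-3/r$.

**Lemma 3.2.** Let $u$ satisfy (2.4) on a bounded interval $J$, and let $N=|u|_J+\|g\|_{L^2(J;L^4(\partial\Omega))}<\infty$. Then $u_t\in C(\bar J;L^r)$ and
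$$\sup_J\|u_t\|_r\lesssim N,\qquad\|u(t)-u(t')\|_Z\lesssim N|t-t'|^{\alpha/4},\qquad\sup_J\|u\|_Z\lesssim N+\|u\|_{L^2(J;V)}.$$
The constants depend on $|J|$. In case (C) the term $\|u\|_{L^2(J;V)}$ can be omitted.

*Proof.* For the first bound we may assume, by density, that $u_t$ is smooth in time. By Hölder's inequality,
$$\Big|\frac d{dt}\|u_t\|_r^r\Big|\le r\|u_{tt}\|_2\|u_t\|_{2r-2}^{r-1}\le r\|u_{tt}\|_2\|u_t\|_6^{3\vartheta}\|u_t\|_r^{r-1-3\vartheta}.$$
So $S=\sup\|u_t\|_r$ satisfies $S^r\lesssim N^r+N^{1+3\vartheta}S^{r-1-3\vartheta}$, whence $S\lesssim N$.

Next take intervals $J''\subset J'\subset J$ with $h=|J'|\le2|J''|$. Let $U$ be the difference of the averages of $u$ over $J'$ and $J''$. Then
$$\|U\|_V\le\int_{J'}\|u_t\|_V\le h^{(1+\alpha)/2}N.$$
By (2.4), $AU$ is the sum of an $H$ source and an $L^4(\partial\Omega)$ source, both of size $\lesssim h^{-1/2}N$. Lemma 3.1 gives $\|U\|_Z\lesssim h^{\alpha/4}N$. Telescoping over dyadic intervals that shrink to $t$ and to $t'$ proves the second bound.

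The third bound follows by applying Lemma 3.1 to the average over $J$. In case (C), (2.4) gives $\|u\|_{L^2(J;V)}\lesssim N$. $\square$

Consequently, for two such functions and $J'\subset J$,
$$\|u_t\tilde u_t\|_{L^2(J';H)}\le\|u_t\|_{L^\infty(J';L^3)}\|\tilde u_t\|_{L^2(J';L^6)}\lesssim|J'|^{\alpha/2}N\tilde N.\tag{3.1}$$

**Lemma 3.3.** The mild solution of $\theta_t+P\theta=S$ satisfies
$$\|\theta\|_{C^\nu([0,T];L^\infty)}\le C_T\big(\|\theta_0\|_{\operatorname{dom}P}+\|S\|_{L^\infty(0,T;L^{r/2})}\big).\tag{3.2}$$
Suppose $P$ is positive definite, $\tilde\omega(x,t)\ge0$ is bounded, and $\theta_t+P\theta+\tilde\omega\theta=S$. Then for some $\mu>0$ and each $\sigma\ge0$,
$$\|\theta(t)\|_\infty\lesssim e^{-\mu t}\|\theta(0)\|_\infty+(1+t)^{-\sigma}\sup_{t'\le t}(1+t')^\sigma\|S(t')\|_{r/2}.\tag{3.3}$$

*Proof.* The semigroup $e^{-tP}$ is self-adjoint in $L^2(\varrho\,dx)$, positive, and contractive on $L^\infty$. For such semigroups, the embedding of the form domain in $L^6$ implies $\|e^{-tP}\|_{1\to\infty}\lesssim t^{-3/2}$ for $t\le1$ [19, §2.4]. Interpolation and analyticity in $L^2$ give
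$$\|e^{-tP}\|_{r/2\to\infty}+t\|Pe^{-tP}\|_{r/2\to\infty}\le C_Tt^{\nu-1}\qquad(t\le T).$$
Thus $\|e^{-(t+h)P}-e^{-tP}\|_{r/2\to\infty}\lesssim\min(t^{\nu-1},ht^{\nu-2})$. Duhamel's formula for $\theta-\theta_0$ yields (3.2).

For (3.3), take a constant $\Lambda\ge\tilde\omega$. By positivity, $|\theta|$ is a mild subsolution of $u_t+(P+\Lambda)u=\Lambda u+|S|$. Iteration gives
$$|\theta(t)|\le e^{-tP}|\theta(0)|+\int_0^te^{-(t-t')P}|S(t')|\,dt'.$$
Finally, positive definiteness gives $\|e^{-tP}\|_{r/2\to\infty}\lesssim t^{\nu-1}e^{-\mu t}$ for all $t>0$. $\square$

## 4. The linear problem

In this section $m,n$ are measurable functions of $x$ alone, with $\Lambda^{-1}\le m\le\Lambda$ and $0\le n\le\Lambda$. Constants depend on $m,n$ only through $\Lambda$. For $\operatorname{Re}s\ge0$, $s\neq0$, put
$$z=\frac{s^2}{n+s^\alpha},\qquad E(s)=A+sB+mz,\qquad\lambda=|s|^{1-\alpha/2}.$$

Fix $s_0>0$. Suppose $|s|\ge s_0$ and $\phi=\arg s\in[0,\pi/2]$; the other half-plane is symmetric. The angle $\phi'=\arg(n+s^\alpha)$ satisfies
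$$\alpha\phi\ge\phi'\ge\sin\phi'=\frac{|s|^\alpha\sin\alpha\phi}{|n+s^\alpha|}\ge c\phi .$$
So $1$, $s$ and $mz$ lie in a fixed sector of opening less than $\pi$, and $|z|\approx\lambda^2$. Hence, for some $\phi_0$,
$$\operatorname{Re}\,e^{-i\phi_0}\langle E(s)u,u\rangle\gtrsim\|u\|_V^2+\lambda^2\|u\|_2^2+|s|\langle Bu,u\rangle.\tag{4.1}$$
By Lax–Milgram, $R(s)=E(s)^{-1}$ exists, and $u=R(s)(G+F)$ satisfies
$$\|u\|_V+\lambda\|u\|_2\lesssim\|G\|_{V'}+\lambda^{-1}\|F\|_2 .\tag{4.2}$$
In the norm on the right of (4.1), the form $E^{(j)}(s)$ is $O(|s|^{-j})$. Therefore $\|R^{(j)}(s)\|_{V'\to V}\lesssim|s|^{-j}$ for $|s|\ge s_0$.

### 4.1. Maximal regularity

For functions vanishing at negative times, let $\partial^\alpha=(I^\alpha)^{-1}$. Consider
$$mw_{tt}-(n+\partial^\alpha)Y=F,\qquad Aw+Bw_t+Y=G.\tag{4.3}$$
Let $|w,Y|_J$ denote $|w|_J$ with $Y$ in place of $Lw$. If $G=0$, then $Y=Lw$.

**Proposition 4.1.** Let $F\in L^2_{\rm loc}(\mathbb R;H)$ and $G\in H^{1+\alpha/2}_{\rm loc}(\mathbb R;V')$ vanish for $t<0$. Then (4.3) has a solution vanishing for $t<0$, with $w\in H^2_{\rm loc}(H)\cap H^1_{\rm loc}(V)$ and $\partial^\alpha Y\in L^2_{\rm loc}(H)$. It is unique on every interval $(-\infty,T)$, and
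$$|w,Y|_{(0,T)}+\|\partial^\alpha Y\|_{L^2(0,T;H)}\le C_T\big(\|F\|_{L^2(0,T;H)}+\|G\|_{H^{1+\alpha/2}(-1,T;V')}\big).$$
If $n=0$ and $G=0$, then
$$\sin(\pi\alpha/2)\,\|m^{1/2}w_{tt}\|_{L^2(0,T;H)}\le\|m^{-1/2}F\|_{L^2(0,T;H)}.\tag{4.4}$$

*Proof.* The Laplace transform of (4.3) is
$$\hat w=R(s)\Big(\hat G+\frac{\hat F}{n+s^\alpha}\Big),\qquad\hat Y=\frac{ms^2\hat w-\hat F}{n+s^\alpha}.\tag{4.5}$$
For $\operatorname{Re}s\ge1$, (4.2) gives
$$|s|^{1+\alpha/2}\|\hat w\|_V+|s|^2\|\hat w\|_2+|s|^\alpha\|\hat Y\|_2\lesssim\|\hat F\|_2+|s|^{1+\alpha/2}\|\hat G\|_{V'}.$$
For compactly supported sources, existence and the estimate follow from the Paley–Wiener theorem and the Hardy–Littlewood bound $I^{\alpha/2}:L^2\to L^\rho$.

For uniqueness, take a solution on $(-\infty,T)$ with zero sources. Extend $w$ and $\partial^\alpha Y$ with compact support in their respective classes. The extended pair solves (4.3) with sources in $e^tL^2$ that vanish before $T$. Since $R(s)$ is bounded and holomorphic in $\operatorname{Re}s>1$, (4.5) and Paley–Wiener give $w=0$ before $T$. Then $Y=0$ there too. General sources are now handled by cutting them off.

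Finally let $n=0$, $G=0$, $\operatorname{Re}s>0$, and $F=0$ after $T$. Testing with $\hat w$ gives
$$s^{2-\alpha}\|m^{1/2}\hat w\|_2^2+\langle(A+sB)\hat w,\hat w\rangle=s^{-\alpha}\langle\hat F,\hat w\rangle .$$
The angle between the two summands on the left is at most $\pi-\pi\alpha/2$. Their sum therefore has modulus at least $\sin(\pi\alpha/2)$ times that of the first. Plancherel's theorem, with $\operatorname{Re}s\downarrow0$, gives (4.4). $\square$

### 4.2. Initial data

Consider
$$mp_{tt}-nLp-D^\alpha Lp=f\tag{4.6}$$
with (2.4) and admissible $p_0,p_1,g$. Fix a smooth $\chi$ with $\chi=1$ for $t\le1/2$ and $\chi=0$ for $t\ge1$. For $t>0$ put
$$w=p-\chi(p_0+tp_1),\qquad Y=Lp-\chi Lp_0 .$$
The problem is then equivalent to (4.3) with
$$\begin{aligned}F&=f-m\,\partial_t^2[\chi(p_0+tp_1)]+n\chi Lp_0+(D^\alpha\chi)Lp_0,\\ G&=g-\chi g(0)-t\chi Ap_1-\chi'B(p_0+tp_1).\end{aligned}\tag{4.7}$$
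Here $G\in H^2_{\rm loc}([0,\infty);V')$ and $G(0)=0$. As $\alpha/2<1/2$, its extension by zero belongs to $H_{\rm loc}^{1+\alpha/2}$. Thus (4.6) is uniquely solvable, and $|p|_{(0,T)}$ is bounded by the norms of the data.

### 4.3. Long times

From now on in this section, assume $n\ge\Lambda^{-1}$ and either (C) or (N).

For $e>-1$, let $\mathcal S(e)$ be the class of Banach-valued functions $S$, smooth on $i\mathbb R\setminus\{0\}$, such that for some $N$ and all $j\ge0$,
$$\|S^{(j)}(s)\|\le C_j|s|^{e-j}\quad(|s|\le1),\qquad\|S^{(j)}(s)\|\le C_j|s|^{N-j}\quad(|s|\ge1).$$
Integrating by parts, a smooth dyadic piece of $S$ at $|s|\approx2^i$ has inverse Fourier transform bounded by
$$C_l\,2^{i(1+e)}(1+2^i|t|)^{-l}\quad(i\le0),\qquad C_l\,2^{i(1+N)}(1+2^i|t|)^{-l}\quad(i>0),\tag{4.8}$$
for every $l$. Summing over $i$ gives
$$\|\check S(t)\|\lesssim|t|^{-1-e}\qquad(|t|\ge1).\tag{4.9}$$

Let $\mathcal S$ consist of the sums of a constant and an element of $\mathcal S(\alpha)$. This class is closed under products and contains $s$ and $(n+s^\alpha)^{-1}$. Its kernels are $O(|t|^{-1-\alpha})$ for $|t|\ge1$.

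Every Laplace transform to which we apply (4.8) or (4.9) is holomorphic in $\operatorname{Re}s>0$, continuous up to $i\mathbb R\setminus\{0\}$, and $O(|s|^{\alpha-1}+|s|^{N'})$ for some $N'$. The inversion contour can therefore be moved to $i\mathbb R$, in the sense of distributions.

**Lemma 4.2.** We have $sR(s)\in\mathcal S$. Moreover $\Psi(s):=R(s)[Lp_0/(n+s^\alpha)]$ belongs to $\mathcal S$ in case (C), and also in case (N) if (2.6) holds with $\tau=1/n$.

*Proof.* In case (C) put $\Pi=0$. In case (N) put $\bar\beta=\int_{\partial\Omega}\beta$ and let $\Pi u$ be the constant function $\bar\beta^{-1}\int_{\partial\Omega}\beta u$. Since $A\Pi=0$,
$$\tilde E(s):=E(s)(I+\Pi/s)=E(s)+\Big(B+\frac{ms}{n+s^\alpha}\Big)\Pi .$$
The operator $\tilde E(0)=A+B\Pi$ is coercive by Poincaré's inequality. So $\tilde R=\tilde E^{-1}$ exists near $0$ by a Neumann series. Away from $0$ it equals $(I-\Pi/(1+s))R(s)$. Differentiating the inverse shows that $\tilde R\in\mathcal S$. Hence $sR=(s+\Pi)\tilde R\in\mathcal S$, and $R\in\mathcal S$ in case (C).

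In case (N), write $\Psi=u+\Pi u/s$, where $u=\tilde R[Lp_0/(n+s^\alpha)]\in\mathcal S$. Test the equation for $u$ with $1$. By (2.6),
$$\bar\beta(1+s)\Pi u+s\int_\Omega\frac{m(su+\Pi u)}{n+s^\alpha}=\int_\Omega\frac{Lp_0}{n+s^\alpha}=0.$$
Therefore $\Pi u/s\in\mathcal S$. $\square$

**Proposition 4.3.** For $0\le\sigma\le1+\alpha$, the solution of (4.3) satisfies
$$\sup_{t\ge0}(1+t)^\sigma|w,Y|_{J_t}\le C_\Lambda\sup_{t\ge0}(1+t)^\sigma\big(\|F\|_{L^2(J_t;H)}+\|G\|_{H^{1+\alpha/2}(J_t;V')}\big).$$

*Proof.* Use a smooth partition of unity to split $(F,G)$ into pieces supported in $J_{j/2}$, $j\ge1$. The response to the $j$th piece vanishes before time $j/2-1$. Up to time $j/2+2$ it is controlled by Proposition 4.1 and translation invariance.

By (4.5) and Lemma 4.2, the symbols that map $(F,G)$ to $w_t$, $w_{tt}$ and $Y$ lie in $\mathcal S$. So for $t\ge j/2+2$, the response on $J_t$ is at most $C(t-j/2)^{-1-\alpha}$ times the norm of the piece. It remains to use
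$$\sum_j(1+|t-j/2|)^{-1-\alpha}(1+j)^{-\sigma}\lesssim(1+t)^{-\sigma}.\qquad\square$$

**Proposition 4.4.** Let $0\le\sigma\le1+\alpha$, and in case (N) assume (2.6) with $\tau=1/n$. The solution of (4.6) satisfies $|p|_{(0,2)}\lesssim\varepsilon$ and, for $t\ge2$,
$$\|p_{tt}\|_{L^2(J_t;H)}+\|p_t\|_{L^\rho(J_t;V)}\lesssim\varepsilon t^{-\sigma},\qquad\|Lp-\mathfrak K\,\tau Lp_0\|_{L^2(J_t;H)}\lesssim\varepsilon t^{-\min(\sigma,2\alpha)}.\tag{4.10}$$

*Proof.* Proposition 4.3 covers all terms in (4.7) except $(D^\alpha\chi)Lp_0$. We have $\widehat{D^\alpha\chi}=s^{\alpha-1}\widehat{\chi'}\in\mathcal S(\alpha-1)$. The response to this term is
$$\hat w=\widehat{D^\alpha\chi}\,\Psi,\qquad\hat Y=\widehat{D^\alpha\chi}\,\frac{ms^2\Psi-Lp_0}{n+s^\alpha}.$$
By Lemma 4.2, $s\hat w$ and $s^2\hat w$ lie in $\mathcal S(\alpha)$, and $\hat Y+\widehat{D^\alpha\chi}\,\tau Lp_0$ lies in $\mathcal S(2\alpha-1)$. Now apply (4.9) and use $D^\alpha\chi=-\mathfrak K+O(t^{-1-\alpha})$. $\square$

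## 5. Proof of Theorem 1

### 5.1. Existence, uniqueness and continuation

Suppose a solution is given on $[0,T_0]$. For $T_0=0$ this means only that the data are given. Freeze $m_*=m(T_0)$ and $n_*=n(T_0)$, and write (2.7) as
$$m_*p_{tt}-n_*Lp-D^\alpha Lp=\mathcal F(p,\theta):=(m_*-m)p_{tt}+(n-n_*)Lp+\ell p_t^2+f .$$
Let $p[F]$ solve this linear problem from time $0$, with the given data and right side $F$.

For $0<h\le1$ let $J=[T_0,T_0+h]$. Let $\mathcal B$ be the set of pairs $(F,\tilde\theta)\in L^2(H)\times C(L^\infty)$ on $[0,T_0+h]$ that equal $(\mathcal F(p,\theta),\theta)$ up to $T_0$ and satisfy
$$\|F\|_{L^2(J;H)}\le1,\qquad\sup_J\|\tilde\theta-\theta(T_0)\|_\infty\le h^{\nu/2}.$$
Map $(F,\tilde\theta)$ to $(F',\theta')$. Here $F'=\mathcal F(p[F],\tilde\theta)$, and $\theta'$ solves
$$\theta'_t+P\theta'=-\omega(\tilde\theta)\tilde\theta+\eta(\tilde\theta)p[F]_t^2+f_\theta,\qquad\theta'(0)=\theta_0 .$$

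Extend $F$ by zero. Then $|p[F]|_{(0,T_0+1)}$ is bounded independently of $h$. By Lemma 3.2, $m-m_*$ and $n-n_*$ tend to zero uniformly on $J$ as $h\to0$. By (3.1) and (3.2),
$$\|F'\|_{L^2(J;H)}=o(1),\qquad\sup_J\|\theta'-\theta(T_0)\|_\infty\lesssim h^\nu .$$
So $\mathcal B$ is invariant for small $h$.

Let $d_F,d_\theta$ be the $L^2(J;H)$ and $C(J;L^\infty)$ distances between two elements of $\mathcal B$. Their pressures agree at $T_0$, so on $J$ they differ by at most $Ch^{\alpha/4}d_F$ in $L^\infty$. The same estimates give
$$d_{F'}\le o(1)\,d_F+Cd_\theta,\qquad d_{\theta'}\le Ch^\nu(d_F+d_\theta).$$
The map is therefore a contraction in the metric $d_F+h^{-\nu/2}d_\theta$. Its fixed point extends the solution. Any other extension lies in $\mathcal B$ for small $h$, by (3.2). This proves existence and uniqueness of a maximal solution.

We also obtain a continuation principle.

> $(\ast)$ If $T_*<\infty$, then $|p|_{(0,T)}$, $\|\theta(T)\|_\infty$ and $\|(1-2kp(T))^{-1}\|_\infty$ cannot all stay bounded as $T\uparrow T_*$.

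Otherwise Lemma 3.2, (3.2) and (2.7) would give a solution on $[0,T_*]$, and we could extend it.

### 5.2. The amplitude criterion

**Lemma 5.1.** If $u\in H^2(t_0,t_1)$ is real and $|u|\le S$, then
$$\|(u^2)''\|_{L^2}\le6S\|u''\|_{L^2}+3S^{1/2}|u'(t_0)|^{3/2}.$$

*Proof.* On each component of $\{u'\ne0\}$, regard $y=|u'|^{3/2}$ as a function of $u$. Its domain has length at most $2S$, and
$$\int y^2\,|du|=\int u'^4\,dt,\qquad\int\Big(\frac{dy}{du}\Big)^2|du|=\frac94\int u''^2\,dt.$$
The value $y_0$ of $y$ at the initial endpoint is zero, unless the component starts at $t_0$. Wirtinger's inequality gives $\|y-y_0\|_{L^2}\le(4S/\pi)\|dy/du\|_{L^2}$. Summing over the components,
$$\|u'^2\|_{L^2}\le(6S/\pi)\|u''\|_{L^2}+(2S)^{1/2}|u'(t_0)|^{3/2}.$$
Now use $(u^2)''=2uu''+2u'^2$ and $2+12/\pi<6$. $\square$

Suppose that $T_*<\infty$, that $p,\theta$ are bounded, and that the left side of (2.5) equals $e_0<\sin(\pi\alpha/2)$. Then $|kp|<1/6$ after $T_1$. Increasing $T_1$ does not increase the left side of (2.5), so we may take $h=T_*-T_1$ as small as we wish.

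With $m_*=1/b_*$, the equation reads
$$m_*p_{tt}-D^\alpha Lp=m_*\Big[\Big(1-\frac{b_*}b\Big)p_{tt}+\frac{kb_*}b(p^2)_{tt}\Big]+nLp+f.\tag{5.1}$$
For $T<T_*$, let $\|\cdot\|$ denote the norm of $L^2(\Omega\times(T_1,T))$, and put $U=\|m_*^{1/2}p_{tt}\|$. Below, $C$ is independent of $T$, and $C_0$ is independent of both $T$ and $T_1$.

Split $p$ by linearity. The contribution of the data and of the right side before $T_1$ has finite norm on $(0,T_*)$. To the remainder apply (4.4), and then apply Lemma 5.1 for a.e. $x$. Since $p_t(T_1)\in L^3$, we obtain
$$\sin(\pi\alpha/2)\,U\le e_0U+C_0\|Lp\|+C.$$
Equation (5.1) and Lemma 5.1 give $\|D^\alpha Lp\|\le C_0(U+\|Lp\|)+C$. The identity $Lp=Lp_0+I^\alpha D^\alpha Lp$ gives $\|Lp\|\le C_0h^\alpha\|D^\alpha Lp\|+C$.

For small $h$, these three inequalities bound $U$ and $\|D^\alpha Lp\|$ uniformly in $T$. By §4.2 with $m=1$ and $n=0$, $|p|_{(0,T)}$ is bounded. This contradicts $(\ast)$. In the isothermal case take $b_*=b$. $\square$

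## 6. Proof of Theorem 2

Constants may depend on $M$.

**(a)** Put $m_0=1/b(\cdot,0)$ and $n_0=1/\tau$. Let $p^0$ solve (4.6) with these coefficients and the given data. Then $w=p-p^0$ has zero initial and boundary data, and
$$mw_{tt}-(n+\partial^\alpha)Lw=F:=(m_0-m)p^0_{tt}+(n-n_0)Lp^0+\ell p_t^2 .\tag{6.1}$$
Extend $w$ and $F$ by zero to negative times. The function
$$\Phi(T)=\sup_{0\le t\le T}(1+t)^\sigma|w|_{J_t}$$
is continuous on $[0,T_*)$ and vanishes at $0$. Suppose that $X:=\varepsilon+\Phi(T)\le\delta_1$, where $\delta_1=\delta_1(M)$ is small.

*Step 1: the coefficients.* Lemma 3.2 and Proposition 4.4 give
$$\|p(t)\|_Z\lesssim X,\qquad\|p_t(t)\|_r\lesssim X(1+t)^{-\sigma}\qquad(t\le T).\tag{6.2}$$
In case (N), we use $\sigma>1$ here to bound $\|p\|_V$ by integrating $\|p_t\|_V$.

By (3.3) and continuity, $\theta$ stays in a bounded range depending only on $M$, provided $\delta_1$ is small. Moreover,
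$$\|\theta(t)\|_\infty\lesssim e^{-\mu t}\|\theta_0\|_\infty+(\varepsilon+X^2)(1+t)^{-\sigma}.\tag{6.3}$$
For small $\delta_1$ it follows that $1-2kp\ge1/2$ and $\Lambda^{-1}\le m,n\le\Lambda$, with $\Lambda=\Lambda(M)$.

We have $|n-n_0|\lesssim|\theta|\lesssim(1+t)^{-\sigma}$. Hence Proposition 4.4 and (3.1) yield
$$(1+t)^\sigma\|F\|_{L^2(J_t;H)}\lesssim\varepsilon+X^2\qquad(t\le T).$$

*Step 2: freezing.* For small $\delta_1$ there is a partition $0=t_0<\dots<t_N=\infty$, depending only on $M$, such that
$$\|m(t)-m(t_i)\|_\infty+\|n(t)-n(t_i)\|_\infty\le\frac1{2C_\Lambda}\qquad\text{on }[t_i,t_{i+1})\cap[0,T].$$
Indeed, (6.2) makes the dependence on $p$ small. We choose $t_{N-1}$ using (6.3), and then subdivide $[0,t_{N-1}]$ using (3.2).

Write (6.1) with the frozen coefficients $m(t_i),n(t_i)$. Cut off its right side at $t_{i+1}\wedge T$ and apply Proposition 4.3. This gives
$$\Phi(t_{i+1}\wedge T)\le C(\varepsilon+X^2)+C\Phi(t_i\wedge T)+\tfrac12\Phi(t_{i+1}\wedge T).$$
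After at most $N$ steps we have $X\le C(\varepsilon+X^2)$, with $C$ independent of $T$.

For small $\delta$, continuity of $\Phi$ now gives $X\lesssim\varepsilon$ on $[0,T_*)$. By $(\ast)$, $T_*=\infty$. The estimates in (a) are (6.2) and (6.3).

**(b)** Since $\Phi\lesssim\varepsilon$, the nonlinear solution also satisfies (4.10).

In case (C), we have $L\psi=\tau Lp_0$. The function $p-\mathfrak K\psi$ satisfies (2.4) with boundary source $g-\mathfrak K'\beta\psi$. Lemma 3.2 on $J_t$ gives the claim.

In case (N), $\int_t^\infty\|p_t\|_V\lesssim\varepsilon t^{1-\sigma}$, so $p$ has a limit $p_\infty$ in $V$. By (2.4) and (4.10), $Ap_\infty=0$, so $p_\infty$ is constant. Apply Lemma 3.2 to $p-p_\infty$, noting that $\sigma-1\le\alpha$.

**(c)** Write $u^\sharp=u-u(\cdot-\varpi)$. Regard $p$ as a solution of (4.6) with coefficients $m_0,n_0$ and right side $f+\mathcal N$, where
$$\mathcal N=(m_0-m)p_{tt}+(n-n_0)Lp+\ell p_t^2 .$$
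Define $(w,Y,F,G)$ as in §4.2. Then $(w^\sharp,Y^\sharp)$ solves (4.3) with sources $(F^\sharp,G^\sharp)$. For large $t$,
$$w^\sharp=p^\sharp,\qquad Y^\sharp=Lp^\sharp,\qquad G^\sharp=0,\qquad F^\sharp=\mathcal N^\sharp+O(t^{-1-\alpha}).$$

Put $d(t)=|p^\sharp|_{J_t}+\sup_{J_t}\|\theta^\sharp\|_\infty$. Choose a large $T_1$ such that $\|\theta\|_\infty\lesssim\delta$ from time $T_1-\varpi-1$ on. For $t\ge T_1$, Lemma 3.2 and (3.1) give
$$\|\mathcal N^\sharp\|_{L^2(J_t;H)}\lesssim\delta\,d(t).$$
Also $\theta^\sharp_t+P\theta^\sharp+\omega\theta^\sharp=S$, where $S=(\eta p_t^2)^\sharp-\omega^\sharp\theta(\cdot-\varpi)$ satisfies $\|S(t)\|_{r/2}\lesssim\delta\,d(t)$.

Let $d_T=\sup_{T_1\le t\le T}t^{1+\alpha}d(t)$. Apply Proposition 4.3 and (3.3) with exponent $1+\alpha$, cutting off the sources at $T$. We get $d_T\le C'+C\delta\,d_T$, where $C'$ accounts for the times before $T_1$ and is independent of $T$. For small $\delta$ it follows that
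$$\|p^\sharp(t)\|_Z+\|\theta^\sharp(t)\|_\infty=O(t^{-1-\alpha}).$$
Summing over the times $t+j\varpi$ proves (c).

**(d)** By (a) and the definition of $Z$,
$$\Big|\int_\Omega c\,v(p,\nabla p)\cdot\nabla\varphi\Big|\le C\big(\|c\|_2+\varepsilon\|c\|_{H^1}\big)\|\nabla\varphi\|_2 .$$
For small $\delta$, the form of (2.3) is thus bounded on $H_0^1$ and satisfies Gårding's inequality, uniformly in time. Lions' theorem for time-dependent forms gives existence and uniqueness for $f_c\in L^2_{\rm loc}(H)$. The energy inequality extends this to $f_c\in L^1_{\rm loc}(H)$.

If $v$ is Lipschitz, subtract the constant $v(0,0)$, for which $\int c\,v(0,0)\cdot\nabla c=0$. The remaining transport term is at most $C\varepsilon\|\nabla c\|_2^2$. Therefore
$$\tfrac12\tfrac d{dt}\|c\|_2^2+\mu\|c\|_2^2\le\|f_c\|_2\|c\|_2 .\qquad\square$$

## 7. Proof of Theorem 3

Now $m=1/b$, $B=0$, and $n=1/\tau$ is constant, so $z$ is a scalar. Put
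$$K(s)=R(s)\,mz,\qquad h=m(1-2kp_0)p_1 .$$
We will show that the nonlinearity acts on $p$ through the multiplier $K$, and that $K$ has order zero on $L^\infty$.

**Lemma 7.1.** For $\operatorname{Re}s\ge0$, $s\ne0$, and $j\ge0$,
$$|s|^j\|K^{(j)}(s)\|_{\infty\to\infty}\lesssim\min(1,|s|^2),\qquad|s|^j\|R^{(j)}(s)h\|_\infty\lesssim(1+|s|)^{\alpha/2-1}\|h\|_{-1,\infty}.$$

*Proof.* We have $R'=-(z'/z)KR$ and $K'=(z'/z)(K-K^2)$. Also $|(z'/z)^{(j)}|\lesssim|s|^{-1-j}$. So it suffices to treat $j=0$.

By Hahn–Banach, $h$ acts on $V$ as $\varphi\mapsto\int f\bar\varphi+\mathbf h\cdot\nabla\bar\varphi$, with $\|f\|_\infty+\|\mathbf h\|_\infty\lesssim\|h\|_{-1,\infty}$. Let $u$ be the image under $R(s)$ of any functional of this form.

For $|s|\le1$, $R(s):V'\to V$ is bounded, by (C). Lemma 3.1, applied to the real and imaginary parts, gives $\|u\|_\infty\lesssim\|f\|_\infty+\|\mathbf h\|_\infty$.

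For $|s|\ge1$ it remains to prove
$$\|u\|_\infty\lesssim\lambda^{-2}\|f\|_\infty+\lambda^{-1}\|\mathbf h\|_\infty .\tag{7.1}$$
Rescale to $\lambda\Omega$. The norm of $H^1(\lambda\Omega)\subset L^6(\lambda\Omega)$ is bounded for $\lambda\ge1$, by the Gagliardo–Nirenberg inequality on $\Omega$. The potential becomes $mz/\lambda^2$, which is bounded. By (4.1), the rotated form is uniformly coercive in $H^1(\lambda\Omega)$. Normalise the rescaled sources so that $\|f\|_\infty+\|\mathbf h\|_\infty\le1$.

Fix $y\in\lambda\Omega$, and put $e(x)=\exp(-\epsilon|x-y|)$ and $U=eu$. Then $U$ solves the same equation with sources
$$f_1=ef+\mathbf h\cdot\nabla e-a\nabla u\cdot\nabla e,\qquad\mathbf h_1=e\mathbf h+u\,a\nabla e.$$
These satisfy $|f_1|\lesssim e+\epsilon(|U|+|\nabla U|)$ and $|\mathbf h_1|\lesssim e+\epsilon|U|$.

For a small fixed $\epsilon$, testing with $U$ gives $\|U\|_{H^1}\lesssim1$. Hence $\|f_1\|_2+\|\mathbf h_1\|_6\lesssim1$. Moving the potential to the right side, Lemma 3.1 gives $\|U\|_\infty\lesssim1$. This bound is uniform in $y$, which proves (7.1). $\square$

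**An integral equation.** Put $W=p-p_0$ and $Q=k(p^2-p_0^2)$. Since $Lp=-Ap$, integrating (2.1) twice gives
$$m(W-Q)+(nI^2+I^{2-\alpha})AW=th-\tfrac12nt^2Ap_0 .\tag{7.2}$$
Let $w=p-\chi p_0$, extended by zero to $t<0$. Then
$$W=w-(1-\chi)p_0,\qquad Q=\zeta+(\chi^2-1)kp_0^2,\qquad\zeta:=kw(w+2\chi p_0).$$

Fix $T<T_*$. For $t>T$, redefine $w(t)=0$ and $\zeta(t)=(1+T-t)_+\zeta(T)$. Then (7.2) holds up to an $H$-valued error of polynomial growth that vanishes before $T$. Taking Laplace transforms,
$$\hat W=K\hat Q+\frac{Rh}{n+s^\alpha}-\frac{n(I-K)p_0}{s(n+s^\alpha)}+K\,m^{-1}\widehat{\text{error}} .$$
By (4.2), $K$ is bounded on $H$ for $\operatorname{Re}s\ge1$. So the last term does not contribute before $T$, by Paley–Wiener. Thus
$$w=w^0+K(\partial_t)\zeta\qquad\text{on }(-\infty,T],\tag{7.3}$$
where
$$\hat w^0=\frac{Rh}{n+s^\alpha}+\frac Ks\Big[\frac{np_0}{n+s^\alpha}+\widehat{(\chi^2)'}\,kp_0^2\Big]-\frac1s\Big[\frac n{n+s^\alpha}+\widehat{\chi'}\Big]p_0 .$$

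**Estimates in a Hölder algebra.** Let $\Delta_i$, $i\ge0$, be inhomogeneous Littlewood–Paley projections in time. Define
$$\|u\|_{\mathcal C}=\sup_{t\in\mathbb R}(1+|t|)^\alpha\|u\|_{C^{\alpha/5}(\bar J_t;L^\infty)}\approx\sup_{i\ge0}\,\sup_{t\in\mathbb R}2^{i\alpha/5}(1+|t|)^\alpha\|\Delta_iu(t)\|_\infty .$$
The equivalence is the usual characterisation of Hölder spaces. Its proof is unchanged for Banach-valued functions with a polynomial weight. The space $\mathcal C$ is an algebra.

By Lemma 7.1, $K\in\mathcal S(2)$ with $N=0$. By (4.8), the kernels of its inhomogeneous dyadic pieces are uniformly integrable against $(1+|t|)^\alpha$. Hence $K(\partial_t)$ is bounded on $\mathcal C$.

Since $\widehat{\chi'}(0)=-1$, Lemma 7.1 also shows that $\hat w^0$ is an $L^\infty$-valued symbol in $\mathcal S(\alpha-1)$. It has $N=-1-\alpha/2$ and constants $O(\varepsilon_\infty)$. By (4.8), $\|w^0\|_{\mathcal C}\lesssim\varepsilon_\infty$.

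Let $\Phi(T)$ be the Hölder version of $\|w\|_{\mathcal C}$, with the supremum restricted to $t\le T$. By Lemma 3.2, the original $w$ is locally Hölder continuous with exponent $\alpha/4>\alpha/5$. So $\Phi$ is continuous and $\Phi(0)=0$. Equation (7.3) gives
$$\Phi(T)\le C\big(\varepsilon_\infty+\varepsilon_\infty\Phi(T)+\Phi(T)^2\big).$$
For small $\delta$, continuity yields $\Phi\lesssim\varepsilon_\infty$ on $[0,T_*)$. Hence $\|p(t)\|_\infty\lesssim\varepsilon_\infty(1+t)^{-\alpha}$. For small $\delta$ this is below the threshold of Theorem 1, so $T_*=\infty$. $\square$

## 8. Proof of Theorem 4

Put $N(p)=p-kp^2$. Every solution satisfies $p\le1/(2k)$, in $\Omega$ and in the trace sense, and $N(p)\le1/(4k)$. Integrating (2.1) twice gives
$$N(p)-N(p_0)-tN'(p_0)p_1=qI^2Lp+bI^{2-\alpha}(Lp-Lp_0).\tag{8.1}$$

*Part 1.* Let $S(t)=\int_{\partial\Omega}\beta(p-p_0)$, which is bounded above. Testing (2.4) with $1$ gives $\int_\Omega Lp=-S'$. Integrating (8.1) over $\Omega$, we obtain
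$$-\frac{b\,t^{2-\alpha}}{\Gamma(3-\alpha)}\int_\Omega Lp_0=\int_\Omega\big[N(p)-N(p_0)-tN'(p_0)p_1\big]+qI^1S+bI^{1-\alpha}S\le C(1+t).$$
If $\int Lp_0<0$, this fails for large $t$, because $2-\alpha>1$. So $T_*<\infty$. If $p$ is global and bounded, the middle expression is $O(1+t)$ in absolute value, which forces $\int Lp_0=0$.

*Part 2.* Let $A\varphi_1=\lambda_1\varphi_1$ and $S(t)=\int p\varphi_1$. Then $S$ is bounded above independently of the data. Testing (8.1) with $\varphi_1$ gives
$$t\int_\Omega p_1\varphi_1=\int_\Omega N(p)\varphi_1+\lambda_1(qI^2S+bI^{2-\alpha}S)\le C\big(1+\lambda_1(t^2+t^{2-\alpha})\big).$$
This fails at $t=1$ if $\int p_1\varphi_1$ is large. For pure Neumann conditions, $\lambda_1=0$ and $\varphi_1$ is constant, so it fails for large $t$ whenever $\int p_1>0$. $\square$

## References

1. J. Careaga, V. Nikolić, B. Said-Houari, *Westervelt-based modeling of ultrasound-enhanced drug delivery*, arXiv:2412.07490.
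2. B. Kaltenbacher, W. Rundell, *On an inverse problem of nonlinear imaging with fractional damping*, Math. Comp. 91 (2022).
3. K. Baker, L. Banjai, M. Ptashnyk, *Numerical analysis of a time-stepping method for the Westervelt equation with time-fractional damping*, Math. Comp. 93 (2024).
4. B. Kaltenbacher, M. Meliani, V. Nikolić, *Limiting behavior of quasilinear wave equations with fractional-type dissipation*, Adv. Nonlinear Stud. 24 (2024).
5. V. Nikolić, B. Said-Houari, *Optimal Neumann boundary and distributed control of the Westervelt equation with time-fractional attenuation*, arXiv:2511.15382.
6. P. Lehner, M. Meliani, *Well-posedness of a first-order formulation for fractionally damped nonlinear acoustics*, arXiv:2606.00899.
7. M. Meliani, B. Said-Houari, *Global existence for a fractionally damped nonlinear Jordan–Moore–Gibson–Thompson equation*, arXiv:2507.01538.
8. H. Petzeltová, J. Prüss, *Global stability of a fractional partial differential equation*, J. Integral Equations Appl. 12 (2000).
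9. B. Kaltenbacher, I. Lasiecka, *Global existence and exponential decay rates for the Westervelt equation*, Discrete Contin. Dyn. Syst. Ser. S 2 (2009).
10. S. Meyer, M. Wilke, *Optimal regularity and long-time behavior of solutions for the Westervelt equation*, Appl. Math. Optim. 64 (2011).
11. G. Simonett, M. Wilke, *Well-posedness and long-time behavior for the Westervelt equation with absorbing boundary conditions of order zero*, arXiv:1603.02097.
12. A. Dekkers, A. Rozanova-Pierrat, A. Teplyaev, *Mixed boundary valued problem for linear and nonlinear wave equations in domains with fractal boundaries*, arXiv:2003.10134.
13. V. Nikolić, B. Said-Houari, *The Westervelt–Pennes model of nonlinear thermoacoustics: global solvability and asymptotic behavior*, J. Differential Equations 336 (2022).
14. M. Wilke, *$L_p$–$L_q$ theory for a quasilinear non-isothermal Westervelt equation*, Appl. Math. Optim. 88 (2023).
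15. T. Boudjeriou, M. Winkler, *Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: a unifying approach covering $W^{1,q}$-small initial data*, arXiv:2609.02795.
16. J. Prüss, *Evolutionary Integral Equations and Applications*, Birkhäuser, 1993.
17. R. Zacher, *Maximal regularity of type $L_p$ for abstract parabolic Volterra equations*, J. Evol. Equ. 5 (2005).
18. G. Stampacchia, *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier 15 (1965).
19. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
20. H. Amann, *Operator-valued Fourier multipliers, vector-valued Besov spaces, and applications*, Math. Nachr. 186 (1997).
21. S. Kaplan, *On the growth of solutions of quasi-linear parabolic equations*, Comm. Pure Appl. Math. 16 (1963).
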